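\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\Rh}[1]{\widehat R_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{The Hypergraph Moore Bound Modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$q$-cover} in a hypergraph is a nonempty set of hyperedges in which all degrees are divisible by $q$. The $2$-covers are the even covers of Feige's conjecture, which was proved earlier this year. We extend that theorem to other moduli. Let $k\ge3$ with $k\equiv0$ or $1\pmod q$, and let $1\le\ell\le n/2$. In a $k$-uniform hypergraph on $n$ vertices, more than $C\sigma^2\ell(n/\ell)^{k-k/q}$ hyperedges force a $q$-cover of size at most $A\lceil\ell/k\rceil\log(en/\ell)$. Here $A$ and $C$ depend only on $q$, and $\sigma$ is the base of the exponential in the sunflower lemma with $q$ petals. For $q=2$ we have $\sigma=1$, and the cover is shorter than that of Schmidhuber and Hastings by a factor of order $\min\{k,\ell\}$. The exponent $k-k/q$ is optimal. With a polylogarithmic loss, we also attain it for every even modulus in every uniformity.
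\end{abstract}

\section{Introduction}

A graph of large average degree has a short cycle~\cite{AHL}, and a cycle is a subgraph with even degrees. We study the corresponding question for hypergraphs and for an arbitrary modulus $q\ge2$. Given $\cH\subseteq\binom{[n]}k$, the \emph{syndrome} of a subfamily $M\subseteq\cH$ is
\[
 \partial M:=\sum_{F\in M}\1_F\in\Z_q^n .
\]
We call $M$ a \emph{$q$-cover} if $M\ne\varnothing$ and $\partial M=0$, and write $g_q(\cH)$ for the least size of a $q$-cover ($+\infty$ if there is none). No hyperedge may be used twice, so for $q\ge3$ this asks for more than a linear dependency modulo $q$. For graphs these are the divisible subgraphs of Alon, Friedland, and Kalai~\cite{AFK}. Bounds on the Davenport constant show that $O_q(n)$ hyperedges force some $q$-cover (see~\cite{Meshulam}). We ask how many force a small one.

For $q=2$, Feige~\cite{Feige} predicted that $O_k(\ell(n/\ell)^{k/2})$ hyperedges suffice for a cover of size $O_k(\ell\log n)$. Naor and Verstra\"ete~\cite{NV} had treated bounded $\ell$ and even $k$. The prediction was confirmed up to polylogarithmic factors in~\cite{GKM}, and these factors were reduced in~\cite{HKM,HKMMS}. It was proved in full by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW} and, independently, by Schmidhuber and Hastings~\cite{SH}. The latter obtain absolute constants and a cover of size $O(\ell\log(en/\ell))$. Our main theorem shortens this cover and extends the bound to larger moduli.

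A \emph{sunflower with $q$ petals} consists of $q$ distinct sets whose pairwise intersections coincide. Let $\sigma_q(T)$ be the least $\sigma\ge1$ such that, for each $1\le t\le T$, every family of more than $\sigma^t$ sets of size $t$ contains one. Throughout, we put
\[
 \alpha:=k-k/q .
\]

\begin{theorem}[Moore bound modulo $q$]\label{thm:main}
For every $q\ge2$ there are constants $A,C>0$, depending only on $q$, with the following property. Let $k\ge\max\{3,q\}$ and $1\le\ell\le n/2$, and put
\[
 j:=\max\{1,\ k\bmod q\},\qquad T:=A\Bigl\lceil\frac\ell k\Bigr\rceil\log\frac{en}\ell .
\]
Then every $\cH\subseteq\binom{[n]}k$ satisfies
\[
 g_q(\cH)\le T\qquad\text{or}\qquad
 |\cH|\le C\,\sigma_q(T)^2\,\ell^{\,j}\Bigl(\frac n\ell\Bigr)^{\alpha}.
\]
\end{theorem}

For $q=2$ we have $j=1$ and $\sigma_2=1$. This gives \cite[Theorem~1.1]{SH} with $\lceil\ell/k\rceil$ in place of $\ell$ as the coefficient of the logarithm. (The range $\ell>n/2$ of that theorem is immediate from linear algebra.)

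For $q\ge3$, the sunflower lemma of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}, in the form of Bell, Chueluecha, and Warnke~\cite{BCW}, gives $\sigma_q(T)=O(q\log 2T)$. The Erd\H os--Rado conjecture~\cite{ER} says that $\sigma_q$ is bounded, and \cite{SF} reports that a preprint of OpenAI proves it. We have not checked that proof, and none of our arguments uses it. Granting it, the factor $\sigma_q(T)^2$ merges into $C$, and the analogue of Feige's conjecture holds with no loss whenever $k\equiv0,1\pmod q$. For bounded $\ell$ it then holds for all $k\ge q$.

The exponent $\alpha$ and the factor $1/k$ are those of a random hypergraph.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ such that, whenever $k,q\ge2$, $(k,q)\ne(2,2)$, and $k/c\le\ell\le n$, some $\cH\subseteq\binom{[n]}k$ has $|\cH|\ge\ell(n/\ell)^\alpha$ and $g_q(\cH)>c\ell/k$.
\end{proposition}

A second argument reaches moduli far larger than $k$, including all even ones, at a polylogarithmic cost.

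\begin{theorem}\label{thm:large}
Let $k\ge2$, and let $q\ge4$ have a prime factor that is at most $k$. There are $A,C>0$, depending on $k$ and $q$, such that for $1\le\ell\le n$ and $T:=A\ell\log(en/\ell)$, every $\cH\subseteq\binom{[n]}k$ satisfies
\[
 g_q(\cH)\le T\qquad\text{or}\qquad
 |\cH|\le C\,\sigma_q(T)\Bigl(\log\frac{en}\ell\Bigr)^{2k+5}\ell\Bigl(\frac n\ell\Bigr)^{\alpha}.
\]
\end{theorem}

We fall short of a lossless bound for all $k$ and $q$. In particular, for general $\ell$ our theorems do not reach the density of Proposition~\ref{prop:lower} when all prime factors of $q$ exceed $k$, or when $q=3$ and $k\equiv2\pmod3$. Nor do we decide whether the factor $\log(en/\ell)$ in the size of the cover is necessary, even for $q=2$.

Hypergraphs have no repeated hyperedges, and $\log$ is the natural logarithm. In Sections~\ref{sec:div}--\ref{sec:all}, implied constants depend only on $q$.

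\subsection{Overview of the proof}

\paragraph{Near-covers suffice.}
Modulo $2$, two subfamilies with equal syndromes give a cover. Modulo $q$, we use $q$ subfamilies with equal syndromes that form a sunflower, and take the union of the petals. Random sampling then reduces the problem to finding \emph{one} subfamily of prescribed size in which only $O(\ell+k)$ degrees are nonzero modulo $q$.

\paragraph{Toggling instead of walking.}
Suppose $q\mid k$. The rows of the Kikuchi graph become vectors over $\Z_q$ of fixed support size. If a row takes each value equally often on a hyperedge $F$, then adding $\1_F$ gives another row. This move is directed, and a walk that repeats $F$ no longer describes a subfamily. However, subtracting $\1_F$ also gives a row. We therefore add $F$ when it is absent from the current subfamily and subtract it when it is present. If the subfamilies reached in this way were all small, an orientation argument would bound the average number of available moves, contradicting the density of $\cH$.

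\paragraph{Two kinds of bundle.}
When $q\nmid k$, a move involves up to $q$ hyperedges with a common center, and some of them may already be present. We can exchange a present one for an absent one, provided that the number of vertices outside the center is a multiple of $q$. We arrange this for the smallest centers. For all larger centers we raise the codegree threshold by a power of $n/\ell$. This leaves so many moves that a greedy walk never needs to repeat a hyperedge.

\paragraph{Large moduli.}
For Theorem~\ref{thm:large}, a state is a three-dimensional array of lists of hyperedges, and a move resamples a whole slice. H\"older's inequality shows that the new slice repeats few hyperedges.

\paragraph{Related work.}
The orientation by windows and Hall's theorem, the bundle tags, and the maximal packing of spread bundles are adapted from~\cite{SH}. Codegree decompositions, colored copies of the vertex set, and pruning go back to~\cite{GKM,HKM}. Like~\cite{BKNPW}, we work in a core of large minimum degree. Small subgraphs and subhypergraphs of \emph{average} degree $q$ appear at the same exponent $\alpha$~\cite{JST,KW}. Hunter, Janzer, Janzer, and Sudakov~\cite{HJJS} reached that exponent for subgraphs of even \emph{minimum} degree in graphs. The use of sampling and sunflowers to remove exceptional vertices appears in their paper, as do the matching blow-ups that our arrays generalize.

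\section{Uniformity divisible by $q$}\label{sec:div}

In this section and the next, the level $\lambda$ is a multiple of $k$, and we assume
\begin{equation}\label{eq:central}
 2qk\le\lambda\le\frac n4,\qquad \nu:=\frac n\lambda,\qquad
 t:=\frac\lambda k\lceil\log\nu\rceil,\qquad g_q(\cH)>T\ge2q^2t .
\end{equation}
Note that $\lambda/k\le t\le\lambda\sqrt\nu$. We write $\sigma:=\sigma_q(T)$.

\begin{theorem}\label{thm:div}
If \eqref{eq:central} holds and $q\mid k$, then $|\cH|\le e^{O(k)}\sigma^2\lambda\nu^\alpha$.
\end{theorem}

\subsection{From near-covers to covers}

The next two lemmas assume only that $g_q(\cH)>T$. We will use them outside the range \eqref{eq:central} as well.

\begin{lemma}\label{lem:fiber}
Let $\cG$ be a collection of pairwise disjoint $p$-element subfamilies of $\cH$, and let $1\le\tau\le T/(pq)$ be an integer. At most $\sigma^\tau$ of the $\tau$-element subsets of $\cG$ have a union with any given syndrome. Consequently, if the syndromes of the members of $\cG$ are all supported on one set of at most $u$ vertices, then $|\cG|\le\sigma\tau q^{u/\tau}$.
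\end{lemma}

\begin{proof}
Otherwise $q$ subsets with the same syndrome form a sunflower. After removing their common intersection, they are nonempty and disjoint, and they still have equal syndromes. Together they form a $q$-cover of size at most $pq\tau\le T$, a contradiction. The second claim is trivial if $|\cG|<\tau$. Otherwise it follows from $(|\cG|/\tau)^\tau\le\binom{|\cG|}\tau\le q^u\sigma^\tau$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $m_1\ge1$, and let $\tau,\beta$ be positive integers. Suppose that every subfamily of $\cH$ with at least $m_1$ hyperedges contains some $M$ with $\tau\le|M|\le T/q$ and $|\supp\partial M|\le\beta$. Then
\[
 |\cH|\le4\sigma m_1\bigl(eq(1+n/\beta)\bigr)^{\beta/\tau}.
\]
\end{lemma}

\begin{proof}
At most $P:=(eq(1+n/\beta))^\beta$ vectors of $\Z_q^n$ have support size at most $\beta$. Put $x:=\lceil m_1\rceil/|\cH|$. We may assume $\sigma x\le1/2$, since otherwise $|\cH|\le4\sigma m_1$. A uniformly random subfamily of size $\lceil m_1\rceil$ contains a fixed $M$ with probability at most $x^{|M|}$, and it always contains an $M$ as in the hypothesis. By Lemma~\ref{lem:fiber} with $p=1$,
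\[
 1\le P\sum_{i\ge\tau}(\sigma x)^i\le2P(\sigma x)^\tau .
\]
Hence $1/x\le2\sigma P^{1/\tau}$, which gives the claim.
\end{proof}

Under \eqref{eq:central}, call $M$ a \emph{near-cover} if $t\le|M|<t+q$ and $|\supp\partial M|\le2\lambda$. We have $t+q\le T/q$ and $\lambda/t\le k/\log\nu$. So if every subfamily with at least $m_1$ hyperedges contains a near-cover, then Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:close}
 |\cH|\le e^{O(k)}\sigma m_1 .
\end{equation}

\subsection{Rows and cells}

We set up the moves in enough generality for Section~\ref{sec:other}. Let $V:=[n]\times\Z_q$. A \emph{row} is a vector in $\Z_q^V$ with exactly $\lambda$ nonzero entries, and $N$ is the number of rows.

Fix $p\in\{1,q\}$ and $1\le r\le k$. Suppose we are given disjoint subfamilies of $\cH$, called \emph{bundles}. Each bundle has a \emph{center}, a $(k-r)$-set contained in all its members. When $p=1$ we require the centers to be empty. The \emph{residual} $R_F$ of a member $F$ is the set of its $r$ vertices outside the center. Each member also has a \emph{color} $c(F)\in\Z_q$, and we put $\Rh F:=R_F\times\{c(F)\}$.

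Number the elements of $\Rh F$ by $1,\dots,r$. We say that $F$ is \emph{active with phase} $i\in\Z_q$ at a row if, for every $x$, the row has the value $x+i$ on element number $x$. At most $\lceil r/q\rceil$ of these values are zero.

\begin{definition}[Cells]
A cell is specified by its \emph{labels} and its \emph{background}. The labels are $p$ members of one bundle with distinct colors. The background is a vector on the coordinates outside their sets $\Rh F$, with exactly $\lambda-pr(1-1/q)$ nonzero entries. There are two kinds of cell.
\begin{itemize}
\item A \emph{full} cell, defined when $q\mid r$, consists of the $q^p$ rows with this background at which all labels are active.
\item A \emph{cyclic} cell, defined when $p=q$, consists of $q$ rows with this background, one for each $i\in\Z_q$. In row $i$, each label $F$ is active with phase $i+c(F)$.
\end{itemize}
A collection of cells is \emph{separated} if no row lies in two cells from the same bundle. Its \emph{density} $\Delta$ is the number of its cells divided by $N$.
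\end{definition}

In both cases exactly $pr/q$ coordinates of the labels are zero, so these vectors are indeed rows.

\begin{lemma}\label{lem:ratio}
Each choice of labels has at least $e^{-O(k)}\nu^{-pr(1-1/q)}N$ backgrounds.
\end{lemma}

\begin{proof}
Put $u:=pr\le\lambda/2$ and $w:=u(1-1/q)$. Backgrounds correspond to rows with $u$ prescribed entries, $w$ of them nonzero. In terms of falling factorials, the proportion of such rows is
\[
 \frac{(\lambda)_w\,(qn-\lambda)_{u-w}}{(q-1)^w\,(qn)_u}
 \ge\Bigl(\frac\lambda{2q^2n}\Bigr)^w2^{-(u-w)}\ge(2q^2)^{-qk}\nu^{-w}.\qedhere
\]
\end{proof}

\subsection{Windows and toggling}

Put $\kappa:=\lceil q^{k+1}\sigma\rceil$.

\begin{lemma}\label{lem:hall}
Let $W\subseteq V$ with $|W|\le2kt$, and consider the bundle members $F$ with $\Rh F\subseteq W$. With at most $p-1$ exceptions per bundle, they can be given representatives $\rho_W(F)\in\Rh F$ so that no coordinate is used more than $\kappa$ times.
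\end{lemma}

\begin{proof}
Take $\kappa$ copies of each coordinate and $p-1$ tags for each bundle. Join $F$ to the copies of the coordinates in $\Rh F$ and to the tags of its bundle. It suffices to check Hall's condition.

Let $E$ be a nonempty set of these hyperedges. Suppose that it meets $b$ bundles and that its sets $\Rh F$ cover $u$ coordinates. Split $E$ into a collection $\cG$ of $p$-element groups, each within one bundle, and at most $(p-1)b$ leftover hyperedges. The center contributes nothing to the syndrome of a group, so these syndromes are supported on a common set of at most $u$ vertices. Lemma~\ref{lem:fiber} with $\tau=\lceil u/k\rceil\le2t$ gives $|\cG|\le\sigma uq^k$. Hence $|E|\le(p-1)b+\kappa u$.
\end{proof}

\begin{proposition}\label{prop:near}
Assume \eqref{eq:central}, and suppose we have a separated collection of cells of density $\Delta$. The union of the bundles contains a near-cover if either
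\begin{enumerate}
\item[(i)] the cells are cyclic and $\Delta\ge t$, or
\item[(ii)] the cells are full and $\Delta>2^q(\kappa+1)\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
While some row lies in at least one but fewer than $\Delta$ cells, delete those cells. Fewer than $N\Delta$ cells are deleted, so some remain. From now on we use only the remaining cells. Every row that lies in one of them lies in at least $\Delta$, all from different bundles. Fix such a row $S_0$. For a set $M$ of bundle members, put
\[
 S(M):=S_0+\sum_{F\in M}\1_{\Rh F}.
\]
Call $M$ \emph{admissible} if $S(M)$ lies in a cell and $M$ meets each bundle in a multiple of $p$ hyperedges. In that case the centers cancel, and $\partial M$ is obtained from $S(M)-S_0$ by summing over colors. So $|\supp\partial M|\le2\lambda$, and it suffices to find an admissible set with size in $[t,t+q)$.

In case (i), start from $M=\varnothing$. As long as $|M|<t$, some cell through $S(M)$ comes from a bundle disjoint from $M$. Adding its $q$ labels to $M$ moves $S(M)$ to the next row of that cell, so $M$ stays admissible. We stop once $|M|\ge t$.

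In case (ii), suppose that no admissible set has size in $[t,t+q)$. Let $\cM$ be the family of admissible sets of size less than $t$. It contains $\varnothing$.

\emph{Classes.}
Let $M\in\cM$, and take a cell through $S(M)$, with label set $L$. The associated \emph{class} is this cell together with all sets $M'$, called the \emph{members} of the class, such that
\[
 M'\setminus L=M\setminus L,\qquad |M'\cap L|\equiv|M\cap L|\pmod p .
\]
Passing from $M$ to $M'$ changes only the phases of the labels. Since the cell is full, $M'$ is admissible. Also $|M'|<t+q$, so $M'\in\cM$. Each class has at most $2^q$ members, and each $M\in\cM$ belongs to at least $\Delta$ classes. There are therefore at least $2^{-q}\Delta|\cM|$ classes.

We use two properties of classes. By separation, a class is determined by any one member together with any one label. Moreover, every label lies in some member and is missing from another. Indeed, if $|M\cap L|\in\{0,p\}$, then $M'\cap L$ can be $\varnothing$ or $L$. Otherwise it can be any subset of $L$ of size $|M\cap L|$.

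\emph{Windows.}
Put $W(M):=\supp S_0\cup\bigcup_{F\in M}\Rh F$, so that $|W(M)|\le\lambda+kt\le2kt$ for $M\in\cM$. We will charge each class to a pair $(M,v)$, where $M$ is a member and $v\in\supp S(M)$. There are $\lambda|\cM|$ such pairs.

Suppose first that the class has members $M,M'$ and a coordinate $v\in W(M)\setminus W(M')$. Then $v\notin\supp S_0$. Any $F\in M$ with $v\in\Rh F$ is missing from $M'$, so it is a label. The labels have distinct colors, so there is exactly one such $F$, and $S(M)_v=1$. Charge the class to $(M,v)$. This pair determines $F$, and hence receives at most one charge of this type.

Suppose next that all members have the same window $W$. Then $\Rh F\subseteq W$ for all $p$ labels $F$. Fix $\rho_W$ as in Lemma~\ref{lem:hall}, depending only on $W$. Some label $F$ has a representative $v=\rho_W(F)$. Take a member that contains $F$ and one that does not. Their rows differ by $1$ at $v$, so one of the two, say $M$, has $v\in\supp S(M)$. Charge the class to $(M,v)$. This pair determines $W$ and leaves at most $\kappa$ choices for $F$, so it receives at most $\kappa$ charges of this type.

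Thus there are at most $(\kappa+1)\lambda|\cM|$ classes. This gives $\Delta\le2^q(\kappa+1)\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Take any subfamily of $\cH$, with $m$ hyperedges. Make each of them a bundle of its own, with $p=1$, $r=k$, and color $0$. The collection of all full cells is separated, because a row and a label determine the background. By Lemma~\ref{lem:ratio}, its density is at least $e^{-O(k)}m\nu^{-\alpha}$. Proposition~\ref{prop:near}(ii) therefore gives a near-cover once $m\ge B^k\sigma\lambda\nu^\alpha$, for a suitable $B=B(q)$. Now apply \eqref{eq:close}.
\end{proof}

\section{The other residues}\label{sec:other}

Let $k=qz+j$, with $z\ge1$ and $1\le j<q$.

\begin{theorem}\label{thm:other}
If \eqref{eq:central} holds, then $|\cH|\le e^{O(k)}\sigma^2\lambda^j\nu^\alpha$.
\end{theorem}

\subsection{Spread bundles with two thresholds}

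Put
\[
 h_r:=q\lceil\nu^{r-z}\rceil\quad(1\le r<qz),\qquad
 h_{qz}:=q\lceil\nu^{qz-k/q}\rceil=q\lceil\nu^{\alpha-j}\rceil .
\]
For every $1\le r\le qz$ we have
\begin{equation}\label{eq:h}
 h_r\le2q\max\{1,\nu^{r-z}\}.
\end{equation}

\begin{definition}
A \emph{spread bundle} of residual size $r\le qz$ consists of $h_r$ hyperedges with a common center of size $k-r$, such that every set $Q$ with $1\le|Q|<r$ lies in fewer than $h_{r-|Q|}$ of their residuals.
\end{definition}

\begin{lemma}\label{lem:pack}
Any family of $m\ge4q\lambda^j\nu^\alpha$ hyperedges contains, for some $r$, at least $m/(2kh_r)$ disjoint spread bundles of residual size $r$.
\end{lemma}

\begin{proof}
Remove spread bundles until none is left. Suppose that some set $U$ with $j\le|U|<k$ lies in at least $h_{k-|U|}$ remaining hyperedges, and take a largest such $U$. Any $h_{k-|U|}$ of these hyperedges then form a spread bundle with center $U$, a contradiction. In particular, each $j$-set lies in fewer than $h_{qz}$ remaining hyperedges. So at most $n^jh_{qz}\le2q\lambda^j\nu^\alpha\le m/2$ hyperedges remain, and some residual size accounts for at least $m/(2k)$ of those removed.
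\end{proof}

\subsection{Clean cells}

We take $p=q$, and use full cells if $r=qz$ and cyclic cells if $r<qz$. In each spread bundle we will color some members and discard the rest. A cell is \emph{clean} if no colored member of its bundle, other than its labels, is active at any of its rows. The clean cells form a separated collection: a row and a bundle determine the labels, and hence the background.

\begin{lemma}\label{lem:clean}
Put $D:=4^{k+1}q^2$ and $h:=\lceil h_r/D\rceil$. In every spread bundle of residual size $r$, one can choose $q$ disjoint color classes of size $h$ so that at least half of the resulting cells are clean.
\end{lemma}

\begin{proof}
Since $q\mid h_r$, we have $qh\le h_r$. Choose the color classes, then one label from each class, and then a background, all uniformly at random. The number of backgrounds does not depend on the labels. So it suffices to show that the resulting cell is clean with probability at least $1/2$.

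First fix the classes and the labels. Let $F$ be a label, let $J\ne F$ have the same color, and put $Q:=R_F\cap R_J$. The $r-|Q|$ coordinates of $\Rh J\setminus\Rh F$ belong to the background. If $J$ is active at some row of the cell, then at most $\lceil r/q\rceil\le z$ of them are zero. The support of the background is a uniformly random set, of fixed size at most $\lambda$, among $qn-qr\ge n$ coordinates. It contains any $i$ given coordinates with probability at most $\nu^{-i}$. Hence $J$ is active at some row with probability at most
\[
 \theta(F,J):=2^k\min\{1,\nu^{z+|Q|-r}\}.
\]
Each proper subset $Q$ of $R_F$, including the empty set, arises from at most $h_{r-|Q|}$ members $J$. By \eqref{eq:h}, the sum of $\theta(F,J)$ over all $J\ne F$ in the spread bundle is at most $2q4^k$.

Now condition only on the label $F$ of one given color. Each other member receives that color with probability $(h-1)/(h_r-1)\le1/D$. Summing over the $q$ colors, the cell fails to be clean with probability at most $2q^24^k/D=1/2$.
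\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Take any subfamily of $\cH$ with $m\ge B^k\sigma\lambda^j\nu^\alpha$ hyperedges, where $B=B(q)$ is large. By Lemmas~\ref{lem:pack}, \ref{lem:clean}, and~\ref{lem:ratio}, it carries a separated collection of cells of density
\[
 \Delta\ge\frac m{2kh_r}\cdot\frac12\Bigl(\frac{h_r}D\Bigr)^q e^{-O(k)}\nu^{-(q-1)r}
 \ge e^{-O(k)}m\,(h_r\nu^{-r})^{q-1}.
\]
If $r=qz$, then $(h_r\nu^{-r})^{q-1}\ge\nu^{-\alpha}$. So $\Delta\ge e^{-O(k)}B^k\sigma\lambda$, and Proposition~\ref{prop:near}(ii) applies. If $r<qz$, then
\[
 (h_r\nu^{-r})^{q-1}\ge\nu^{-(q-1)z}=\nu^{j(1-1/q)-\alpha}\ge\nu^{1/2-\alpha}.
\]
So $\Delta\ge\lambda\sqrt\nu\ge t$, and Proposition~\ref{prop:near}(i) applies. In both cases the subfamily contains a near-cover, and \eqref{eq:close} completes the proof.
\end{proof}

\section{All levels}\label{sec:all}

\subsection{Proof of the main theorem}

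\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\alpha-j\ge k/6$. For $q=2$ this follows from $k\ge3$, and for $q\ge3$ from $\alpha\ge2k/3$ and $j\le k/2$. Choose $B=B(q)$ so that the factors $e^{O(k)}$ in Theorems~\ref{thm:div} and~\ref{thm:other} are at most $B^k$. Fix an integer $B_1\ge\max\{2q,B^6\}$, and put
\[
 \lambda:=B_1k\lceil\ell/k\rceil\ge B_1\ell .
\]
Assume $g_q(\cH)>T$, where $A$ is large in terms of $q$ and $B_1$.

If $\lambda\le n/4$, then $t\le B_1\lceil\ell/k\rceil\log(en/\ell)$, so \eqref{eq:central} holds. Therefore
\[
 |\cH|\le B^k\sigma^2n^\alpha\lambda^{j-\alpha}
 \le B^kB_1^{-k/6}\sigma^2n^\alpha\ell^{\,j-\alpha}
 \le\sigma^2\ell^{\,j}(n/\ell)^\alpha .
\]

If $\lambda>n/4$, apply Lemma~\ref{lem:fiber} with $p=1$, $u=n$, and $\tau=8q\lambda/k\le T/q$. Here $q^{n/\tau}\le q^{k/(2q)}\le2^{k/2}\le(n/\ell)^\alpha$, because $\ell\le n/2$. Since $\tau=O(\ell)$, we obtain $|\cH|=O(\sigma\ell(n/\ell)^\alpha)$.
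\end{proof}

\subsection{The random construction}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
This is the usual deletion argument. Put $m:=2\ell(n/\ell)^\alpha$. For small $c$ we have $\binom nk\ge(n/\ell)^k(\ell/k)^k\ge m$. Keep each $k$-set independently with probability $m/\binom nk$. A $q$-cover with $i\le c\ell/k$ hyperedges spans at most $v:=\lfloor ki/q\rfloor$ vertices. The expected number of these covers is zero if $v<k$, and otherwise at most
\[
 \binom nv\Bigl(\frac{em}i\Bigl(\frac vn\Bigr)^k\Bigr)^i
 \le\Bigl(\frac{e^{k+1}m}i\Bigl(\frac{ki}n\Bigr)^\alpha\Bigr)^i
 =\Bigl(2ke^{k+1}\Bigl(\frac{ki}\ell\Bigr)^{\alpha-1}\Bigr)^i\le4^{-i}.
\]
The last step holds for small $c$ because $\alpha-1\ge k/6$. Deleting one hyperedge from each such cover leaves at least $m-1/3\ge m/2$ hyperedges in expectation.
\end{proof}

\section{Large moduli}\label{sec:large}

We now prove Theorem~\ref{thm:large}. Implied constants may depend on $k$ and $q$.

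Let $p\le k$ be a prime factor of $q$, and put $k':=p\lfloor k/p\rfloor>k/2$. Take $a_1:=q/p$ if $q>p$, and $a_1:=2$ if $q=p$. Define
\[
 a_2:=q-a_1,\quad a_3:=q,\qquad k_1:=k'a_1/q,\quad k_2:=k'a_2/q,\quad k_3:=k-k'.
\]
Each $a_i$ is at least $2$, and the $k_i$ are nonnegative integers with sum $k$. Since $k_i/a_i\le k'/q$ and $\sum_ik_i/a_i=(k+k')/q$,
\begin{equation}\label{eq:balance}
 k-\sum_{h\ne i}\frac{k_h}{a_h}\le\alpha\qquad(i=1,2,3).
\end{equation}

\subsection{Consistent arrays}

Let $Y$ be a finite set with three maps $\pi_1,\pi_2,\pi_3$, whose values we call \emph{types}. For any triple $\ba=(a_1,a_2,a_3)$ of positive integers, put $X:=[a_1]\times[a_2]\times[a_3]$. An \emph{$i$-line} of $X$ is obtained by varying only coordinate $i$, and an \emph{$i$-slice} by fixing that coordinate. An array in $Y^X$ is \emph{consistent} if $\pi_i$ is constant on every $i$-line, for each $i$. Let $\norm Y_\ba$ be the $|X|$-th root of the number of consistent arrays.

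The following are standard consequences of H\"older's inequality (compare~\cite{Hatami}).

\begin{lemma}\label{lem:norm}
\textup{(a)} A given entry of a uniformly random consistent array lies in $E\subseteq Y$ with probability at most $\norm E_\ba/\norm Y_\ba$.

\textup{(b)} If $\pi_i$ is refined so that each type splits into at most $B$ types, then $\norm Y_\ba$ decreases by a factor of at most $B^{1-1/a_i}$.
\end{lemma}

\begin{proof}
Restrict the entry at each $x\in X$ to a set $E_x$. The number of consistent arrays is then $\sum_\xi\prod_{c=1}^{a_i}G_c(\xi)$. Here $\xi$ assigns a type to every $i$-line, and $G_c(\xi)$ counts the consistent fillings of the $c$-th $i$-slice with these types. By H\"older's inequality, this is at most the geometric mean of the sums $\sum_\xi G_c(\xi)^{a_i}$. Each of these is a count of the same kind, with the restrictions of one slice copied to all slices. Doing this for $i=1,2,3$ bounds the original count by $\prod_x\norm{E_x}_\ba$, which gives (a).

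For (b), the unrestricted count is $\sum_\xi G(\xi)^{a_i}$, and each $\xi$ splits into at most $B^{|X|/a_i}$ refined assignments. By convexity, the sum decreases by a factor of at most $B^{|X|(a_i-1)/a_i}$.
\end{proof}

\subsection{Few repeated hyperedges}

Let $[n]=V_1\cup V_2\cup V_3$ be a partition. Let $\cH'$ be a family of $m\ge1$ hyperedges, each with $k_i$ vertices in $V_i$. A \emph{word} is a sequence of members of $\cH'$, called its \emph{letters}. Its type $\pi_i$ is the multiset of vertices of $V_i$ covered by its letters. Fix integers $1\le b\le s\le n$, and put
\[
 \Theta:=m\Bigl(\frac b{6n}\Bigr)^\alpha,\qquad \delta:=\frac{(es/b)^k}\Theta .
\]
Let $(w_x)_{x\in X}$ be a uniformly random consistent array of words of length $s$, with $\ba$ as chosen at the start of the section. Write $\xi_i$ for the list of types of its $i$-lines. Given $\xi_i$, the $i$-slices are independent and identically distributed, and the law of each word is invariant under permuting its positions.

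\begin{lemma}\label{lem:prefix}
The words on a given $i$-line all have the same prefix of length $b$ with probability at most $\delta^{b(a_i-1)}$. A given word begins with two copies of one word of length $b$ with probability at most $\delta^b$.
\end{lemma}

\begin{proof}
Let $\ba'$ be $\ba$ with $a_i$ replaced by $1$. Let $Z_u$ and $Z_u'$ be the values of $\norm\cdot_\ba$ and $\norm\cdot_{\ba'}$ on the set of words of length $u$. Concatenation gives $Z_{u+v}\ge Z_uZ_v$.

On words of length $b$, the map $\pi_h$ takes at most $\binom{n+b-1}b^{k_h}\le P_h:=(6n/b)^{k_hb}$ values. Start from constant type maps and refine them one at a time, with $\pi_i$ last. Lemma~\ref{lem:norm}(b) gives
\[
 Z_b'\ge m^b\prod_{h\ne i}P_h^{-(1-1/a_h)},\qquad Z_b\ge Z_b'P_i^{-(1-1/a_i)}.
\]
By \eqref{eq:balance}, $Z_b'/P_i\ge\Theta^b$. Hence
\begin{equation}\label{eq:Z}
 Z_b\ge\Theta^b,\qquad Z_b^{a_i}/Z_b'\ge\Theta^{b(a_i-1)}.
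\end{equation}

Let $Y_u$ be the set of $a_i$-tuples of words of length $u$ with a common value of $\pi_i$. In each direction, give a tuple the list of the types of its words. Treating each $i$-line as one entry identifies our array with a consistent $\ba'$-array over $Y_s$, and shows that $\norm{Y_u}_{\ba'}=Z_u^{a_i}$.

The tuples with a common prefix of length $b$ form a set $E\cong(\cH')^b\times Y_{s-b}$. Refine the types on $E$ by recording the type of the prefix. In direction $h$, each type splits into at most $\binom{k_hs}{k_hb}\le(es/b)^{k_hb}$ types. After this refinement, prefixes and suffixes are constrained separately. By Lemma~\ref{lem:norm} and \eqref{eq:Z}, the first probability is at most
\[
 (es/b)^{kb}\,\frac{Z_b'Z_{s-b}^{a_i}}{Z_s^{a_i}}\le(es/b)^{kb}\,\frac{Z_b'}{Z_b^{a_i}}\le\delta^{b(a_i-1)}.
\]

For the second claim we may assume $2b\le s$. The words in question form a copy of $(\cH')^b\times(\cH')^{s-2b}$. Refining by the type of the repeated word in the same way bounds the probability by $(es/b)^{kb}Z_bZ_{s-2b}/Z_s\le(es/b)^{kb}/Z_b\le\delta^b$.
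\end{proof}

\begin{lemma}\label{lem:repeat}
Fix $x\in X$ and a direction $i$.

\textup{(a)} Let $U\subseteq\cH'$ be a random set of size at most $u\le1/\delta$ that is independent of $w_x$ given $\xi_i$. The probability that at least $b$ positions of $w_x$ carry letters from $U$ is at most $((es/b)\sqrt{u\delta})^b$.

\textup{(b)} The probability that $w_x$ has fewer than $s-2(b-1)$ distinct letters is at most $(es^2\delta/b)^b$.
\end{lemma}

\begin{proof}
Let $\mu$ be the conditional law, given $\xi_i$, of the prefix of $w_x$ of length $b$. The slices are conditionally independent, so Lemma~\ref{lem:prefix} says that $\mathbb E\sum_y\mu(y)^{a_i}\le\delta^{b(a_i-1)}$. By the inequalities of H\"older and Jensen, the prefix lies in $U^b$ with probability at most
\[
 u^{b(1-1/a_i)}\,\mathbb E\Bigl(\sum_y\mu(y)^{a_i}\Bigr)^{1/a_i}\le(u\delta)^{b(1-1/a_i)}\le(u\delta)^{b/2}.
\]
A union bound over the $\binom sb$ sets of positions gives (a).

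A word as in (b) has $b$ disjoint pairs of positions with equal letters in each pair. There are at most $s^{2b}/b!\le(es^2/b)^b$ choices of $b$ pairs, and each has probability at most $\delta^b$ by Lemma~\ref{lem:prefix}.
\end{proof}

\subsection{Resampling slices}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put
\[
 s:=\lceil\ell\rceil,\qquad\Lambda:=\lceil4q^2\log(en/\ell)\rceil,\qquad b:=\lceil s/\Lambda\rceil .
\]
Choose $A$ so that $T\ge q^3\Lambda s$, and assume $g_q(\cH)>T$. Take any subfamily of $\cH$ with at least $m_1:=B\Lambda^{2k+5}s(n/s)^\alpha$ hyperedges, where $B=B(k,q)$ is large. A random partition of $[n]$ shows that it contains a family $\cH'$ as above with $m\ge3^{-k}m_1$. Since $s/b\le\Lambda$,
\begin{equation}\label{eq:delta}
 \delta=O\bigl(1/(Bs\Lambda^5)\bigr).
\end{equation}

\emph{The walk.}
Start from a uniformly random consistent array $(w_{x,y,c})$, with $x\in[a_1]$, $y\in[a_2]$, and $c\in[q]$. In round $\tau=1,\dots,\Lambda$, first replace the slice $x=\tau$ by a new slice with index $x=\tau+a_1$. Then replace the slice $y=\tau$ by a new slice with index $y=\tau+a_2$. Each new $i$-slice is drawn afresh from its conditional law given the current $\xi_i$. After every step, the array is thus uniformly distributed up to a shift of indices.

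The walk creates $q^2\Lambda$ words. The type $\pi_1(w_{x,y,c})$ depends only on $(y,c)$. Likewise $\pi_2$ depends only on $(x,c)$, and $\pi_3$ only on $(x,y)$.

\emph{Degrees.}
The first step of a round creates one pair $(x,y)$ for each difference $y-x$ in $[-a_1,a_2-a_1-1]$. The second creates one for each difference in $[a_2-a_1,a_2-1]$. This makes $q$ differences in all. For each of them, $x-\tau$ and $y-\tau$ are constants in $[0,q]$. So every integer, with at most $2q$ exceptions, is the first coordinate of either $0$ or $q$ created pairs. The same holds for the second coordinate, and each created pair comes with all $q$ values of $c$. Hence, counted with multiplicity, the letters of the created words cover all but at most $2q^2ks$ vertices a multiple of $q$ times.

\emph{Repetitions.}
We ask that each created word satisfy three conditions:
\begin{enumerate}
\item[(1)] fewer than $b$ of its positions carry letters from slices created earlier;
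\item[(2)] for each other word of its new slice, fewer than $b$ of its positions carry letters of that word;
\item[(3)] it has at least $s-2(b-1)$ distinct letters.
\end{enumerate}
Lemma~\ref{lem:repeat}(a), with $u=q^2\Lambda s$, applies to (1) because a new $i$-slice is independent of the past given $\xi_i$. It applies to (2) because two entries of a uniform array that differ in coordinate $h$ are independent given $\xi_h$. Lemma~\ref{lem:repeat}(b) applies to (3). By \eqref{eq:delta}, each of these $O(\Lambda)$ conditions fails with probability $O(1/(\sqrt B\Lambda))$. For large $B$, some outcome satisfies them all.

In this outcome, list the words in order of creation. A slice has at most $q^2$ words, so at most $(q^2+2)(b-1)\le2q^2s/\Lambda\le s/2$ positions of each word repeat an earlier letter. Let $M$ be the set of all letters that occur. Then $\Lambda s\le|M|\le q^2\Lambda s\le T/q$. Passing to $M$ discards at most $2q^4s$ repetitions, so $|\supp\partial M|\le4kq^4s$.

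Lemma~\ref{lem:close}, with $\tau=\Lambda s$ and $\beta=4kq^4s$, now gives $|\cH|=O(\sigma_q(T)\,m_1)$. Since $s(n/s)^\alpha\le\ell(n/\ell)^\alpha$, the theorem follows.
\end{proof}

\end{document}
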